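\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\ex}{\mathrm{ex}}

\title{Dense bipartite graphs without cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct explicit bipartite graphs which contain no three-dimensional cube $Q$ and which are denser, by a power, than all $C_4$-free graphs with the same part sizes. For all $m\le n$ we prove that
\[
\ex(m,n,Q)\ge(1-o(1))\min\{nm^{1/2},\,mn^{3/5}\}.
\]
In particular, when $n=m^{5/4}$ there are cube-free graphs with $(1-o(1))(mn)^{7/9}$ edges. The Erd\H{o}s--Simonovits cube theorem, in the form due to Pinchasi and Sharir, gives the upper bound $O((mn)^{4/5})$.

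As applications, we determine the order of magnitude of the extremal function for $m\le n\le m^{5/4}$ when the codegrees in the larger part are bounded, and we color $K_{m,n}$ in this range with $(1+o(1))\sqrt m$ colors and no monochromatic cube. The balanced case $m=n$ remains open.
\end{abstract}

\section{Introduction}

Let $H$ be a graph. We write $\ex(n,H)$ for the largest number of edges in an $H$-free graph on $n$ vertices, and $\ex(m,n,H)$ for the corresponding maximum over bipartite graphs with parts of sizes $m$ and $n$. Throughout, $m\le n$. Denote by $Q$ the graph of the three-dimensional cube, that is, $K_{4,4}$ with a perfect matching removed.

The problem of determining $\ex(n,Q)$ goes back to Tur\'an and is among the best known open problems on bipartite graphs, see the survey \cite{FS}. Erd\H{o}s and Simonovits \cite{ES} proved in 1970 that $\ex(n,Q)=O(n^{8/5})$. The best known lower bound has order $n^{3/2}$, and it holds simply because $Q$ contains a $4$-cycle \cite{Brown,ERS}. There has been recent progress on related graphs. Janzer and Sudakov \cite{JS} improved the upper bound for cubes of higher dimension, and Gao, Janzer, Liu and Xu \cite{GJLX} showed that the prism over $C_{2\ell}$ has extremal number $\Theta(n^{3/2})$ for every $\ell\ge4$. The cube is the prism over $C_4$, and a basic question is whether excluding it is any less restrictive, in order of magnitude, than excluding $C_4$.

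We study this question for bipartite graphs with parts of different sizes. Here Pinchasi and Sharir \cite{PS} (see also F\"uredi \cite{FurediCube}) proved that
\begin{equation}\label{upper}
\ex(m,n,Q)=O\bigl((mn)^{4/5}+nm^{1/2}\bigr).
\end{equation}
To our knowledge, the only lower bounds available so far are the following two.
\begin{enumerate}
\item Graphs without $4$-cycles give $\ex(m,n,Q)\ge \ex(m,n,C_4)=\Theta(mn^{1/2}+n)$.
\item Deleting one edge from each cube in a random bipartite graph of density $(mn)^{-3/11}$ gives $\ex(m,n,Q)=\Omega((mn)^{8/11})$.
\end{enumerate}
Our main result is a construction which improves on both by a power.

\begin{thm}\label{main}
Let $q$ be a prime power. There is a $Q$-free bipartite graph with parts $X$ and $Y$ such that
\[
|X|=q^4+q^2+1,\qquad |Y|=(q+1)(q^4+q^2+1),
\]
and every vertex of $X$ has degree $q^3$.
\end{thm}

Passing to subgraphs gives a bound for all part sizes.

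\begin{cor}\label{allsizes}
Uniformly for $m\le n$, as $n\to\infty$,
\[
\ex(m,n,Q)\ge(1-o(1))\min\{nm^{1/2},\,mn^{3/5}\}.
\]
\end{cor}

For $n=m^{\beta}$, this exceeds both of the earlier lower bounds by a power of $m$ whenever $1<\beta<15/7$. At $\beta=5/4$, those bounds have order $m^{13/8}$ and $m^{18/11}$, whereas Corollary \ref{allsizes} and (\ref{upper}) give
\[
(1-o(1))\,m^{7/4}\le \ex(m,\lfloor m^{5/4}\rfloor,Q)=O(m^{9/5}).
\]
The corollary also answers the question above for unbalanced graphs: if $n/m\to\infty$ and $n\le m^2$, then
\[
\frac{\ex(m,n,Q)}{\ex(m,n,C_4)}\longrightarrow\infty .
\]
We do not determine the order of $\ex(m,n,Q)$, and we obtain nothing new when $m=n$. Two further consequences of the construction are stated below.

\subsection{Graphs with bounded codegrees}

The bound $O(nm^{1/2})$, which is the second term in (\ref{upper}), holds by the K\H{o}v\'ari--S\'os--Tur\'an argument \cite{KST} for every bipartite graph in which any two vertices of the larger part have a bounded number of common neighbors. Our graphs have this property. In the range $n\le m^{5/4}$, therefore, also excluding the cube costs only a constant factor.

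\begin{thm}\label{codegree}
Fix an integer $t\ge3$ and let $m\le n\le m^{5/4}$. Consider the $Q$-free bipartite graphs with parts of sizes $m$ and $n$ in which any two vertices of the second part have at most $t$ common neighbors. The largest number of edges in such a graph is $\Theta(nm^{1/2})$.
\end{thm}

\subsection{Colorings without monochromatic cubes}

For $n\le m^2$, an edge coloring of $K_{m,n}$ with no monochromatic $C_4$ needs $\Omega(\sqrt n)$ colors. Copies of our graph cover almost all of a complete bipartite graph, and this shows that far fewer colors suffice to avoid a monochromatic cube.

\begin{thm}\label{coloring}
If $m\le n\le m^{5/4}$, then the edges of $K_{m,n}$ can be colored with $(1+o(1))\sqrt m$ colors so that no copy of $Q$ is monochromatic.
\end{thm}

\subsection{Outline of paper}

Section 2 describes a graph in which the four vertices on one side of any cube have their cross-ratio in $\F_q$, and a large set of vertices, defined by a cubic norm form, which contains no such quadruple. This proves Theorem \ref{main} and Corollary \ref{allsizes}. In Section 3 we prove Theorem \ref{codegree} and show that our set of vertices is, up to a factor $2+o(1)$, as large as the method permits. Theorem \ref{coloring} is proved in Section 4, and Section 5 contains some remarks and open questions.

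\section{Proof of Main Theorem}

We regard $\F_{q^6}$ as a two-dimensional vector space over $\F_{q^3}$ and write $\bar x=x^{q^3}$. Fix $\xi\in\F_{q^6}^*$ with $\bar\xi=-\xi$, and set
\[
[x,y]=\frac{x\bar y-\bar xy}{\xi}.
\]
This is an alternating $\F_{q^3}$-bilinear form with values in $\F_{q^3}$. For nonzero $x$ and $y$, it vanishes if and only if $y/x\in\F_{q^3}$. Putting $\pi(x)=\bar x/x=x^{q^3-1}$, we have
\begin{equation}\label{bracket}
[x,y]=\xi^{-1}xy\,\bigl(\pi(y)-\pi(x)\bigr).
\end{equation}
From (\ref{bracket}) and the identity $(a-b)(c-d)=(a-c)(b-d)-(a-d)(b-c)$ we obtain the Pl\"ucker relation
\begin{equation}\label{plucker}
[x,x']\,[y,y']=[x,y]\,[x',y']-[x,y']\,[x',y].
\end{equation}

\begin{defn}
Let $V=\F_{q^6}^*/\F_q^*$. The bipartite graph $\Gamma_q$ has two copies of $V$ as its parts, and a vertex $x$ of the first copy is adjacent to a vertex $y$ of the second copy if $[x,y]\in\F_q^*$.
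\end{defn}

We use the same letter for a vertex and for a representative of it in $\F_{q^6}^*$. Neither adjacency nor $\pi(x)$ depends on the choice of representatives. The graph $\Gamma_q$ is a bipartite form of F\"uredi's $K_{2,t}$-free graph \cite{Furedi96}, with $\F_q^*$ as the multiplicative subgroup. For each $x\neq0$, the map $y\mapsto[x,y]$ takes every value in $\F_{q^3}$ exactly $q^3$ times. Hence $(q-1)q^3$ elements $y$ satisfy $[x,y]\in\F_q^*$, and $\Gamma_q$ is $q^3$-regular.

The cross-ratio of four distinct elements of a field is
\[
(z_1,z_2;z_3,z_4)=\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)}.
\]
Recall that two ordered quadruples have the same cross-ratio if and only if some M\"obius transformation maps one to the other. Suppose that $x_1,\dots,x_4$ satisfy $[x_i,x_j]\ne0$ for all $i\neq j$, and let $\lambda=(\pi(x_1),\pi(x_2);\pi(x_3),\pi(x_4))$. By (\ref{bracket}) and (\ref{plucker}),
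\begin{equation}\label{cr}
\lambda=\frac{[x_1,x_3][x_2,x_4]}{[x_1,x_4][x_2,x_3]},\qquad
1-\lambda=-\frac{[x_1,x_2][x_3,x_4]}{[x_1,x_4][x_2,x_3]}.
\end{equation}
In particular, $\lambda\in\F_{q^3}$.

Relations between the cross-ratios of the faces of a cube and those of its two inscribed tetrahedra are familiar from discrete integrable systems, see \cite{ABS}. The first lemma uses a relation of this kind to locate all cubes of $\Gamma_q$.

\begin{lem}\label{cubes}
Let $x_1,\dots,x_4$ be the vertices of a copy of $Q$ in $\Gamma_q$ which lie in the first part. Then $\pi(x_1),\dots,\pi(x_4)$ are distinct, and their cross-ratio lies in $\F_q$.
\end{lem}

\begin{proof}
Label the other four vertices $y_1,\dots,y_4$ so that $[x_i,y_j]\in\F_q^*$ whenever $i\ne j$.

Suppose that $[x_i,x_j]=0$ for some $i\ne j$. Then $x_j=cx_i$ with $c\in\F_{q^3}$. Choosing $h\notin\{i,j\}$, we find that $c=[x_j,y_h]/[x_i,y_h]\in\F_q^*$, so $x_i$ and $x_j$ are the same vertex, a contradiction. Thus the $\pi(x_i)$ are distinct, and by the same argument so are the $\pi(y_i)$. Let $\lambda$ and $\mu$ be the cross-ratios of these two quadruples.

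For $i<j$, let $h<l$ be the remaining two indices and put
\[
d_{ij}=[x_i,x_j]\,[y_h,y_l]\neq0 .
\]
Both $x_i$ and $x_j$ are adjacent to both $y_h$ and $y_l$, so (\ref{plucker}) gives
\[
d_{ij}=[x_i,y_h][x_j,y_l]-[x_i,y_l][x_j,y_h]\in\F_q .
\]
Multiplying the formulas (\ref{cr}) for the two quadruples, we get
\[
\lambda\mu=\frac{d_{13}d_{24}}{d_{14}d_{23}}\in\F_q,\qquad
(1-\lambda)(1-\mu)=\frac{d_{12}d_{34}}{d_{14}d_{23}}\in\F_q .
\]
It follows that $\lambda+\mu\in\F_q$ as well. So $\lambda$ is a root of $T^2-(\lambda+\mu)T+\lambda\mu\in\F_q[T]$, and hence $\lambda\in\F_{q^2}\cap\F_{q^3}=\F_q$.
\end{proof}

We now need a large set in which no four elements have their cross-ratio in $\F_q$. We use the subgroup of $\F_{q^6}^*$ of order $q^2-q+1$. This subgroup is known in finite geometry in connection with sets having no four coplanar points \cite{Cooperstein,Pavese}, and we do not claim the next lemma as new. We give a direct proof. As in the arguments for affine lines in \cite{LW,FT}, the point is that a certain polynomial of small degree cannot vanish identically.

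\begin{lem}\label{evasive}
Let $z_1,\dots,z_4\in\F_{q^6}$ be distinct solutions of $z^{q^2-q+1}=1$. Then $(z_1,z_2;z_3,z_4)\notin\F_q$.
\end{lem}

\begin{proof}
Assume that the cross-ratio $\lambda$ lies in $\F_q$. Then $z_1^q,\dots,z_4^q$ have cross-ratio $\lambda^q=\lambda$, so there is a M\"obius transformation $A$ over $\F_{q^6}$ with $A(z_i)=z_i^q$ for all $i$. Let $A'$ be obtained from $A$ by raising its coefficients to the $q$th power, and let $B=A'\circ A$. Then $B(z_i)=z_i^{q^2}$, and therefore
\[
A(z_i)=z_iB(z_i)\qquad (i=1,2,3,4).
\]
Clearing denominators in $A(z)-zB(z)$ leaves a polynomial of degree at most $3$ with four roots. Hence
\begin{equation}\label{AB}
A(z)=zB(z)
\end{equation}
as rational functions. Note that if $A$ fixes $0$, then so do $A'$ and $B$, and the same is true for $\infty$.

If $B(0)\ne\infty$, then $A(0)=0$ by (\ref{AB}), and so $B(0)=0$. But then (\ref{AB}) shows that $A$ has a double zero, which is impossible for a M\"obius transformation. Similarly, if $B(\infty)\ne0$, then $A(\infty)=\infty$, so $B(\infty)=\infty$ and $A$ has a double pole. Thus $B(0)=\infty$ and $B(\infty)=0$, which means that $B(z)=c/z$ for some constant $c$. By (\ref{AB}), $A$ is constant, a contradiction.
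\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N(x)=x^{q^4+q^2+1}$ be the norm from $\F_{q^6}$ to $\F_{q^2}$. Let $Y$ be the second part of $\Gamma_q$, and let $X$ be the subset of the first part given by
\[
X=\{x\in V: N(x)\in\F_q\}.
\]
This is well defined, since $N(cx)=c^3N(x)$ for $c\in\F_q$. The norm takes each value in $\F_{q^2}^*$ exactly $q^4+q^2+1$ times, so $|X|=q^4+q^2+1$. Also $|Y|=(q^6-1)/(q-1)=(q+1)(q^4+q^2+1)$. Let $G_q$ be the subgraph of $\Gamma_q$ induced by $X\cup Y$. Every vertex of $X$ has degree $q^3$ in $G_q$.

For $x\in X$ we have
\[
\pi(x)^{q^2-q+1}=x^{(q^3-1)(q^2-q+1)}=x^{(q-1)(q^4+q^2+1)}=N(x)^{q-1}=1 .
\]
By Lemma \ref{cubes}, a cube in $G_q$ would give four distinct solutions of $z^{q^2-q+1}=1$ whose cross-ratio lies in $\F_q$. Lemma \ref{evasive} rules this out, so $G_q$ is $Q$-free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{allsizes}]
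Let $w=\max\{m^{1/4},n^{1/5}\}$ and let $q$ be the least prime with $q\ge w$. By the prime number theorem, $q=(1+o(1))w$. The graph $G_q$ has $|X|\ge m$, $|Y|\ge n$ and edge density $q^3/|Y|=(1-o(1))w^{-2}$. By averaging, some $m$ vertices of $X$ and some $n$ vertices of $Y$ induce at least
\[
(1-o(1))\,mn\,w^{-2}=(1-o(1))\min\{nm^{1/2},\,mn^{3/5}\}
\]
edges.
\end{proof}

\section{Optimality of the graphs from Theorem \ref{main}}

In this section, we show that $G_q$ is optimal up to a constant factor in two senses. We identify $V$ with the point set of $\PG(5,q)$. Call a line of $\PG(5,q)$ \emph{ordinary} if it is spanned over $\F_q$ by elements $u,v$ with $[u,v]\ne0$.

\begin{lem}\label{lines}
Let $\ell$ be an ordinary line, spanned by $u$ and $v$. Then
\[
\ell^*=\{y\in V:[u,y]\in\F_q\text{ and }[v,y]\in\F_q\}
\]
is an ordinary line, and the edges of $\Gamma_q$ between $\ell$ and $\ell^*$ form a copy of $K_{q+1,q+1}$ with a perfect matching removed.
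\end{lem}

\begin{proof}
The map $y\mapsto([u,y],[v,y])$ is an $\F_{q^3}$-linear isomorphism from $\F_{q^6}$ to $\F_{q^3}^2$. Let $u^*$ and $v^*$ be the preimages of $(1,0)$ and $(0,1)$. They span $\ell^*$ over $\F_q$, and they are independent over $\F_{q^3}$, so $\ell^*$ is an ordinary line. For $a,b,c,d\in\F_q$ we have
\[
[au+bv,\,cu^*+dv^*]=ac+bd .
\]
Hence each point of either line is adjacent to all but exactly one point of the other.
\end{proof}

Any four points of $\ell$, together with their four non-neighbors in $\ell^*$, therefore form a cube. Since $G_q$ is $Q$-free, no ordinary line contains four points of $X$.

\begin{proof}[Proof of Theorem \ref{codegree}]
Let $y,y'\in Y$ be distinct vertices with a common neighbor. As in the proof of Lemma \ref{cubes}, $[y,y']\ne0$, so they span an ordinary line $\ell$. Their common neighbors lie on the ordinary line $\ell^*$, and so at most three of them belong to $X$. The subgraphs of $G_q$ used for Corollary \ref{allsizes} inherit this property, which gives the lower bound.

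For the upper bound, let $d$ be the average degree in the part of size $m$. Counting paths of length two whose middle vertex lies in this part, and using convexity, we get $md(d-1)\le tn(n-1)$. The number of edges is thus $md\le \sqrt t\,nm^{1/2}+m$.
\end{proof}

The same observation shows that no other choice of $X$ could be much larger.

\begin{thm}\label{maximal}
Let $X'$ be a subset of the first part of $\Gamma_q$ such that $X'\cup Y$ induces a $Q$-free graph. Then
\[
|X'|\le(2q^2+1)(q^2+q+1)=(2+o(1))|X|.
\]
\end{thm}

\begin{proof}
Fix $x\in X'$. Exactly $q^2+q+1$ points $x'\in V$ satisfy $[x,x']=0$, including $x$ itself. The other $q^3(q^2+q+1)$ points are covered by $q^2(q^2+q+1)$ ordinary lines through $x$. By Lemma \ref{lines}, each of these lines contains at most two points of $X'$ besides $x$.
\end{proof}

\section{Colorings of complete bipartite graphs}

\begin{lem}\label{partition}
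The complete bipartite graph between $X$ and $Y$ can be edge-colored with at most $q^2+3q+1$ colors so that no copy of $Q$ is monochromatic.
\end{lem}

\begin{proof}
If $[x,y]\ne0$, color the edge $xy$ by the class of $[x,y]$ in $\F_{q^3}^*/\F_q^*$. This uses $q^2+q+1$ colors. For $c\in\F_{q^3}^*$, the permutation $y\mapsto c^{-1}y$ of $Y$ maps the edges of color $c\,\F_q^*$ onto the edges of $G_q$. So each of these color classes is $Q$-free.

By (\ref{bracket}), the remaining edges are those with $\pi(x)=\pi(y)$. They form vertex-disjoint copies of $K_{s,s}$, where $s=q^2+q+1$. Choose a prime $p$ with $q<p\le2q$, so that $s<p^2$. In each copy, label the vertices on each side by distinct elements of $\F_p^2$, and give the edge between $(a,b)$ and $(c,d)$ the new color $ac+b+d\in\F_p$. Suppose that $(c,d)$ is joined in a given color to two distinct vertices $(a,b)$ and $(a',b')$. Then $(a-a')c=b'-b$, which forces $a\neq a'$ and determines $c$, and the color then determines $d$. Hence the $p$ new color classes contain no $4$-cycle, and so no cube.
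\end{proof}

\begin{proof}[Proof of Theorem \ref{coloring}]
Let $q$ be the least prime with $q\ge m^{1/4}$. Then $|X|\ge m$ and $|Y|\ge q^5\ge n$, and the coloring of Lemma \ref{partition} uses $(1+o(1))\sqrt m$ colors.
\end{proof}

\section{Concluding Remarks}

The graph $\Gamma_q$ has $n\sim q^5$ vertices on each side and $(1+o(1))n^{8/5}$ edges, which is exactly the order of the Erd\H{o}s--Simonovits bound. Theorem \ref{main} destroys all of its cubes while keeping one side whole and a fraction $1/(q+1)\sim n^{-1/5}$ of the other. By Lemma \ref{lines}, however, every edge of $\Gamma_q$ lies in nearly complete bipartite subgraphs with $q+1$ vertices on each side, and any cube-free subgraph must be cube-free inside all of them. This is the obstacle to using $\Gamma_q$ for the balanced problem.

Lemma \ref{cubes} remains true if $\F_{q^3}$ is replaced by any extension of $\F_q$ of odd degree, and degree three gives the densest graph. An extension of degree two would correspond to $n=m^{3/2}$, where the two terms of (\ref{upper}) agree, but there a quadratic equation no longer forces the cross-ratio into $\F_q$. We would like to know the supremum of those $\beta$ for which $\ex(m,n,Q)=\Omega(nm^{1/2})$ when $n=\lfloor m^\beta\rfloor$. Corollary \ref{allsizes} shows that it is at least $5/4$. If it reaches $3/2$, then the exponent $4/5$ in (\ref{upper}) is attained in the limit.

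\end{document}
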